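\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\P{\mathbb{P}}
\def\cE{\mathcal{E}}\def\cU{\mathcal{U}}\def\one{\mathbf{1}}
\def\Ga{\Gamma}\def\tGa{\tilde{\Gamma}}\def\de{\delta}\def\al{\alpha}\def\cf{C_{n,r}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Covol}{Covol}
\DeclareMathOperator{\Conv}{Conv}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title[A short proof of the Durfee-type bound]{A short proof of the Durfee-type bound for
non-degenerate complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

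\begin{document}
\begin{abstract}
Kerner and N\'emethi proved the bound $\mu>\cf p_g$ for Newton-non-degenerate complete
intersection singularities with large diagrams, by means of an FKG-type inequality for
compositions which is the subject of a separate paper. We give a short direct proof. The leading
terms of $\mu$ and $p_g$ are two integrals of one convex polynomial, and after a change of
variables Chebyshev's integral inequality compares them. Only one of the diagrams has to be large.
We also correct the criterion for asymptotic sharpness: equality of the diagrams is sufficient
but not necessary, and we find the exact condition.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Consider an isolated complete intersection singularity $(X,0)\subset(\C^N,0)$ of dimension
$n\ge2$ and codimension $r$, so that $N=n+r$. Its Milnor number $\mu$ is the middle Betti number
of the Milnor fibre. Its singularity genus is $p_g=\dim H^{n-1}(\tilde X,\mathcal O)$, where
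$\tilde X$ resolves a Stein representative. Durfee asked whether $\mu\ge6p_g$ when $n=2$
\cite{Durfee}. Kerner and N\'emethi found counterexamples with $r>1$ \cite{KN1}, and for $n>2$
they conjectured
\[
\mu\ge\cf\,p_g,\qquad\text{where}\quad \cf:=\frac{\binom{n+r-1}{n}(n+r)!}{\stir{n+r}{r}\,r!}
\]
and $\stir{n+r}{r}$ denotes a Stirling number of the second kind. They proved this for homogeneous
germs \cite{KN2}, and then for Newton-non-degenerate germs with large diagrams \cite{KN}. The
latter proof rests on a correlation inequality for the dominance order on compositions,
established in \cite{KN-FKG} by two double inductions.

For later work on surfaces see \cite{KoN}, \cite{Enokizono}. For hypersurfaces with $n>2$, the
recent preprint \cite{LYZ} obtains the bound with no assumption on the diagram, by reduction to
positive characteristic. For $r>1$ we know of no proof of the theorem of \cite{KN} other than the
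original one.

\subsection{}
We write $|x|$ for the sum of the coordinates of a vector $x$. All Newton diagrams are assumed
convenient, that is, they meet every coordinate axis. Call a tuple of diagrams
$(\Ga_1,\dots,\Ga_r)$ \emph{balanced} if all the mixed covolumes of their Newton polyhedra in
which each $\Ga_i$ occurs at least once are equal (see \S\ref{Sec.Covolumes}). Equal diagrams are
balanced. Proportional diagrams are balanced only if they are equal.

\begin{Theorem}\label{Thm.Main}
Let $n\ge3$ and $r\ge1$, or $(n,r)=(2,1)$. Fix Newton diagrams $\tGa_1,\dots,\tGa_r$ in $\R^N$.
Let $(X,0)=\{f_1=\cdots=f_r=0\}$ be an isolated complete intersection singularity,
Newton-non-degenerate with diagrams $\Ga_i=d_i\tGa_i$, where $d=(d_1,\dots,d_r)\in\Q^r_{>0}$.
\\1. If $\max_i d_i$ is large enough, then $\mu>\cf p_g$.
\\2. If $\max_i d_i\to\infty$ and $d/|d|\to\de$, then $\mu/p_g$ converges. The limit is $\cf$ iff
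all the $\de_i$ are positive and $(\de_1\tGa_1,\dots,\de_r\tGa_r)$ is balanced. In particular the
limit is $\cf$ when $\Ga_1=\cdots=\Ga_r$.
\end{Theorem}

\begin{Remark}
1. This is \cite[Theorem 1.1]{KN} with two changes (we refer to the arXiv text). There all the
$d_i$ are assumed large. Also, $\Ga_1=\cdots=\Ga_r$ is stated there to be necessary for asymptotic
sharpness. That assertion is false by Example \ref{Ex}, and part 2 corrects it. Consequently the
second-order terms must be compared for all balanced tuples, and not only for equal diagrams.

2. From \cite{KN} and \cite{KN-FKG} we take the plan of comparing the first two terms of $\mu$ and
$p_g$, the use of Teissier's inequality, and the projection of a diagram to the coordinate
hyperplanes. We use none of the results proved in those papers. The simplification comes from the
integral formulas \eqref{Eq.Expansion}. They let us replace the FKG-type inequality by Lemma
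\ref{Lem.Convex}, and the estimates for Stirling numbers by Lemma \ref{Lem.C}.

3. The ingredients of Lemma \ref{Lem.Convex} are classical: the independence of the ratios of
consecutive uniform order statistics \cite{Malmquist}, the link between such ratios and
majorization \cite{MOP}, and Chebyshev's inequality for product measures, often named after Harris
\cite{Harris}.
\end{Remark}

\subsection{}
The bound can be asymptotically sharp for distinct diagrams.

\begin{Example}\label{Ex}
Let $r=2$, $f_1=x_1^m+\cdots+x_{N-1}^m+x_N^{2m}$ and $f_2=\sum_j c_jx_j^m$, with generic $c_j$.
The Newton polyhedra are $mP_1$ and $mP_2$, where $P_1\ne P_2$ do not depend on $m$. The region
under $sP_1+tP_2$ consists of the simplex $\{x\ge0,\ |x|\le s+t\}$ and the simplex with vertices
$se_j+te_N$ ($1\le j\le N$) and $(2s+t)e_N$. Hence
\[
N!\,\Covol(sP_1+tP_2)=(s+t)^N+s^N .
\]
So every mixed covolume involving both $P_1$ and $P_2$ equals $1/N!$, the pair is balanced, and
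$\mu/p_g\to C_{n,2}$ as $m\to\infty$. The geometric reason is that the initial forms of $f_1,f_2$
already define an isolated complete intersection of bidegree $(m,m)$.
\end{Example}

In general, being balanced can be read off from the faces.

\begin{Proposition}\label{Prop.Faces}
Let $n\ge2$, let $\Ga_1,\dots,\Ga_r$ be Newton diagrams in $\R^N$, and let $P$ be the convex hull
of the union of their Newton polyhedra. The tuple is balanced iff every compact face $\tau$ of $P$
meets at least $\min(r,\dim\tau+1)$ of the $\Ga_i$.
\end{Proposition}

\subsection{}
The same formulas give a quick proof of the refinement for hypersurfaces, \cite[Theorem 1.3]{KN}.

\begin{Theorem}\label{Thm.Hyp}
In the setting of Theorem \ref{Thm.Main} let $r=1$, $n\ge3$. Let $p$ be the multiplicity of
$(X,0)$ and $Y\subset\P^n$ its projectivized tangent cone. Let $\mu(Y)$ be the sum of the Milnor
numbers of $Y$ if its singularities are isolated, and $0$ otherwise. For $d$ large enough,
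\[
\mu-\mu(Y)-(p-1)^N\ge N!\Big(p_g-\binom pN\Big),
\]
with equality iff $Y$ is smooth.
\end{Theorem}

Theorem \ref{Thm.Main} is proved in \S\ref{Sec.Proof}. The proof does not use Proposition
\ref{Prop.Faces} or Theorem \ref{Thm.Hyp}, which are treated in \S\ref{Sec.Complements}.

\section{Preliminaries}
\subsection{The coefficient $\cf$}
For a polynomial $f(u_1,\dots,u_r)$ put
\[
\cE(f):=\int_{\R^r_{\ge0}}f(u)\,e^{-|u|}\,du,\qquad \cU(f):=\int_{[0,1]^r}f(u)\,du .
\]
Thus $\cE(u^k)=\prod k_i!$ and $\cU(u^k)=\prod\frac1{k_i+1}$. We have
$\cE(|u|^n)=\frac{(N-1)!}{(r-1)!}$. The identity $\cU(e^{t|u|})=(e^t-1)^r/t^r$ and the generating
function of the Stirling numbers give $\cU(|u|^n)=\frac{n!\,r!}{N!}\stir Nr$. Therefore
\begin{equation}\label{Eq.C}
\cf=\cE(|u|^n)\big/\cU(|u|^n).
\end{equation}

\begin{Lemma}\label{Lem.C}
If $n\ge3$, then $\frac{N-1}{2N}\,\cf>C_{n-1,r}$.
\end{Lemma}
\begin{proof}
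Integers $k\ge0$ satisfy $\frac{k+1}{k+2}\le\frac12+\frac k6$. So for a monomial $u^k$ of degree
$n-1$,
\[
\frac{\cU(|u|\,u^k)}{\cU(u^k)}=\sum_i\frac{k_i+1}{k_i+2}\le\frac r2+\frac{n-1}6\le\frac{N-2}2 .
\]
Hence $\cU(|u|^n)\le\frac{N-2}2\,\cU(|u|^{n-1})$, and \eqref{Eq.C} gives
$\cf/C_{n-1,r}\ge\frac{2(N-1)}{N-2}>\frac{2N}{N-1}$.
\end{proof}

\subsection{An inequality for convex polynomials}
Let $\Sigma:=\{u\in\R^r_{\ge0}:|u|=1\}$.

\begin{Lemma}\label{Lem.Convex}
Let $f$ be a homogeneous polynomial of degree $n$ which is convex on $\Sigma$. Then
$\cE(f)\ge\cf\,\cU(f)$. If equality holds, then $f$ is affine on $\Sigma$.
\end{Lemma}
\begin{proof}
The case $r=1$ is \eqref{Eq.C}, so let $r\ge2$. We may replace $f$ by its average over the
permutations of the variables: this preserves both integrals, and a sum of convex functions is
affine only if each summand is. Then it suffices to integrate over $u_1>\cdots>u_r>0$. Use the
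coordinates $\rho=u_1$ and $t_j=u_{j+1}/u_j\in(0,1)$, so that
\[
u=\rho y,\quad y=(1,\ t_1,\ t_1t_2,\ \dots,\ t_1\cdots t_{r-1}),\qquad
du=\rho^{r-1}d\rho\prod_{j=1}^{r-1}t_j^{\,r-1-j}dt_j .
\]
Let $\nu$ be the product probability measure proportional to $\prod t_j^{\,r-1-j}dt_j$. Put
$s(t)=|y|$ and $\phi(t)=f(y/s)$, so that $f(u)=\rho^ns^n\phi$. Integrating over
$\rho\in(0,\infty)$, respectively $\rho\in(0,1)$, we get
\[
\frac{\cE(f)}{\cE(|u|^n)}=\frac{\int\phi\,s^{-r}d\nu}{\int s^{-r}d\nu},\qquad\qquad
\frac{\cU(f)}{\cU(|u|^n)}=\frac{\int\phi\,s^{n}d\nu}{\int s^{n}d\nu}.
\]

The function $s$ is strictly increasing in each $t_j$, while $\phi$ is non-increasing. Indeed,
when $t_j$ grows, the first $j$ coordinates of $y/s\in\Sigma$ decrease and the others increase. So
no initial partial sum of this decreasing sequence goes up. By the basic theorem on majorization
\cite{Rado}, the new point is a convex combination of permutations of the old one. As $f$ is
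symmetric and convex, its value does not go up.

Chebyshev's inequality gives $\int\phi\psi\,d\nu\le\int\phi\,d\nu\int\psi\,d\nu$ for any bounded
continuous $\psi$ which is strictly increasing in each variable, with equality only if $\phi$ is
constant. (In one variable, integrate $(\phi(t)-\phi(t'))(\psi(t)-\psi(t'))\le0$. In general apply
this to the variables in turn, starting with one on which $\phi$ depends.) Taking $\psi=s^n$ and
$\psi=-s^{-r}$ we obtain
\[
\frac{\cU(f)}{\cU(|u|^n)}\ \le\ \int\phi\,d\nu\ \le\ \frac{\cE(f)}{\cE(|u|^n)} .
\]
By \eqref{Eq.C} this is the claim. Equality forces the symmetrized $f$ to be constant on $\Sigma$.
\end{proof}

The rest of this section recalls standard facts.

\subsection{Newton polyhedra and mixed covolumes}\label{Sec.Covolumes}
A diagram $\Ga$ is the union of the compact faces of its Newton polyhedron
$\Ga^+=\Ga+\R^N_{\ge0}$. By a \emph{polyhedron} we mean a Minkowski combination of Newton
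polyhedra with positive real coefficients. Its covolume is the volume of its complement in
$\R^N_{\ge0}$. The mixed covolume $\Covol(A_1,\dots,A_N)$ is the symmetric multilinear
polarization of the covolume. It is positive, and does not increase when some $A_i$ is enlarged. We
write $A[k]$ for $A$ repeated $k$ times. For any list $R$ of $N-2$ polyhedra,
\begin{equation}\label{Eq.Teissier}
\langle A,B\rangle_R:=\Covol(A,B,R)\quad\text{is positive semidefinite}
\end{equation}
as a bilinear form on formal real combinations of polyhedra. This is Teissier's inequality, in the
form of \cite[Theorem A]{KT}.

To pass to polytopes, cut by $T=\{x\ge0,\ |x|\le M\}$, with $M$ a large integer. Comparing
vertices, one has $\sum u_i(A_i\cap T)=(\sum u_iA_i)\cap|u|T$ for $u\ge0$. Hence
\begin{equation}\label{Eq.Cut}
\Covol(A_1,\dots,A_N)=\Vol(T)-\Vol(A_1\cap T,\dots,A_N\cap T),
\end{equation}
where the last term is a mixed volume. Let $w$ run over the primitive vectors of $\Z^N_{>0}$. Let
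$h_A(w)$ be the minimum of $w\cdot x$ on $A$, attained on the face $A^w$. By \eqref{Eq.Cut}, the
usual expansion of a mixed volume over the facet normals \cite[\S5.1]{Schneider} becomes
\begin{equation}\label{Eq.Support}
N\,\Covol(A,A_2,\dots,A_N)=\sum_w h_A(w)\,\Vol(A_2^w,\dots,A_N^w).
\end{equation}
Here the $(N-1)$-dimensional (mixed) volumes are normalized by giving volume $1$ to a fundamental
cell of $w^\perp\cap\Z^N$. Only the facet normals of $A_2+\cdots+A_N$ contribute.

\subsection{Volumes and lattice points}\label{Sec.Ehrhart}
Fix Newton polyhedra $P_1,\dots,P_r$ and put $P(u)=\sum u_iP_i$. For $u\ge0$ let $a_j(u)$ be the
sum of the covolumes of $P(u)\cap\R^I$ over all the coordinate planes $\R^I$ of dimension $j$, and
let $b(u)=\sum_w\Vol(P(u)^w)$. These are homogeneous polynomials of degrees $j$ and $N-1$.

Projection along the $j$-th axis maps a diagram bijectively onto the region under it in
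$\{x_j=0\}$, and multiplies the volume of the facet with normal $w$ by $w_j$. Thus
\begin{equation}\label{Eq.Projection}
a_{N-1}(u)=\sum_w|w|\,\Vol(P(u)^w).
\end{equation}
Since $|w|\ge N$, the polynomial $a_{N-1}-Nb$ has non-negative coefficients.

Let $L(A)$ be the number of points of $\Z^N_{>0}$ outside the interior of $A$. For
$0\ne d\in\Z^r_{\ge0}$, the number $L(P(d))$ is the difference between the numbers of interior
lattice points of $|d|T$ and of $\sum d_i(P_i\cap T)$. By \cite{McMullen} and Ehrhart--Macdonald
reciprocity, each of these is a polynomial in $d$ with constant term $(-1)^N$. Its two top terms
are the volume and minus half the lattice volume of the boundary \cite[Chapters 3--5]{BR}. So
$L(P(d))=\ell(d)$ for a polynomial $\ell$ with $\ell(0)=0$ and
\begin{equation}\label{Eq.Ehrhart}
\ell=a_N-\tfrac12(a_{N-1}-b)+(\text{terms of degree}\le N-2).
\end{equation}

\subsection{Invariants of Newton-non-degenerate complete intersections}
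As in \cite{KN}, non-degeneracy is understood in the sense of \cite{BA}. It holds for generic
equations with given diagrams. It enters the proof of Theorem \ref{Thm.Main} only through the
following two formulas, \cite[Theorem 3.9]{BA} and \cite[Theorem 2.4]{Morales} (see also
\cite{Kouchnirenko}, \cite{Khovanskii}):
\begin{align}
\mu&=(-1)^{n+1}+\sum_{j=r}^N(-1)^{N-j}j!\sum_{\#I=j}\ \sum_{\substack{|k|=j\\ k_i\ge1}}
\Covol\big((\Ga_1^+\cap\R^I)[k_1],\dots,(\Ga_r^+\cap\R^I)[k_r]\big),\label{Eq.mu}\\
p_g&=\sum_{\varnothing\ne J\subseteq\{1,\dots,r\}}(-1)^{r-\#J}\,
L\Big(\sum_{i\in J}\Ga_i^+\Big).\label{Eq.pg}
\end{align}

\section{Proof of the bound for complete intersections}\label{Sec.Proof}
We prove Theorem \ref{Thm.Main}. Replace each $\tGa_i$ by its smallest multiple with integer
vertices. This affects neither assertion, and now $d\in\Z^r_{>0}$. We use the notation of
\S\ref{Sec.Ehrhart} with $P_i=\tGa_i^+$.

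\medskip
{\bf Step 1.} \emph{The invariants as integrals.} Let $\partial=\partial_{u_1}\cdots\partial_{u_r}$
and $\pi=d_1\cdots d_r$, and write $f_d(u)=f(d_1u_1,\dots,d_ru_r)$. If all the $k_i$ are positive,
then
\[
\pi\,\cE\big((\partial u^k)_d\big)=k_1!\cdots k_r!\,d^k,\qquad\qquad
\pi\,\cU\big((\partial u^k)_d\big)=d^k ,
\]
and otherwise $\partial u^k=0$. The coefficient of $u^k$ in $a_j$ is $j!/(k_1!\cdots k_r!)$ times
the sum over $I$ of the mixed covolumes in \eqref{Eq.mu}. So the $j$-th summand of \eqref{Eq.mu} is
$(-1)^{N-j}\pi\,\cE((\partial a_j)_d)$. The alternating sum \eqref{Eq.pg} retains exactly those
monomials of $\ell(d)$ which involve all the variables, so $p_g=\pi\,\cU((\partial\ell)_d)$. Put
\[
F=\partial a_N,\qquad G=\partial a_{N-1},\qquad H=\partial b .
\]
These are homogeneous of degrees $n$, $n-1$, $n-1$. Using \eqref{Eq.Ehrhart} we get, uniformly in
$d\in\Z^r_{>0}$,
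\begin{equation}\label{Eq.Expansion}
\begin{aligned}
\mu/\pi&=\cE(F_d)-\cE(G_d)+O(|d|^{n-2}),\\
p_g/\pi&=\cU(F_d)-\tfrac12\,\cU(G_d-H_d)+O(|d|^{n-2}).
\end{aligned}
\end{equation}
Thus $(\mu-\cf p_g)/\pi=D_0(d)+D_1(d)+O(|d|^{n-2})$, where
\[
D_0(d)=\cE(F_d)-\cf\,\cU(F_d),\qquad D_1(d)=\tfrac12\cf\,\cU(G_d-H_d)-\cE(G_d)
\]
are homogeneous polynomials of degrees $n$ and $n-1$.

\medskip
{\bf Step 2.} \emph{The leading term.} Let $Q$ be the Newton polyhedron of
$x_1\cdots x_N+\sum x_j^m$, with $m$ so large that $h_Q(w)=|w|$ for the normals $w$ of all the
compact facets of $\sum P_i$. By \eqref{Eq.Support} and \eqref{Eq.Projection},
$a_{N-1}(u)=N\Covol(Q,P(u)[N-1])$. Differentiation gives
\[
F(u)=\frac{N!}{n!}\,\langle P(u),P(u)\rangle_R,\qquad
G(u)=\frac{N!}{(n-1)!}\,\langle P(u),Q\rangle_R,
\]
where $0\ne u\in\R^r_{\ge0}$ and $R=(P_1,\dots,P_r,P(u)[n-2])$. In particular, all the
coefficients of $F$ and $G$ are positive. For $v\in\R^r$, the directional derivatives
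$\partial_v^2F(u)$, $\partial_vF(u)$, $\partial_vG(u)$ are, by multilinearity, positive multiples
of
\[
\langle P(v),P(v)\rangle_R,\qquad\langle P(v),P(u)\rangle_R,\qquad\langle P(v),Q\rangle_R .
\]
By \eqref{Eq.Teissier} the first number is non-negative, and by Cauchy--Schwarz, if it vanishes
then so do the other two. Hence \emph{$F$ is convex on $\R^r_{\ge0}$, and on any segment there on
which $F$ is affine, both $F$ and $G$ are constant.}

Let $\de\in\Sigma$. Lemma \ref{Lem.Convex}, applied to $F_\de$, gives $D_0(\de)\ge0$. If
$D_0(\de)=0$, then $F_\de$ is affine on $\Sigma$, so $F_\de$ and $G_\de$ are constant on $\Sigma$.
That is,
\begin{equation}\label{Eq.Equality}
F_\de=c\,|u|^n,\qquad G_\de=c'\,|u|^{n-1},\qquad c,c'>0 .
\end{equation}
Conversely, $F_\de=c|u|^n$ implies $D_0(\de)=0$, by \eqref{Eq.C}. Comparing coefficients, we see
that $D_0(\de)=0$ iff the numbers
\[
\de^k\,\Covol\big(P_1[k_1+1],\dots,P_r[k_r+1]\big),\qquad k\in\Z^r_{\ge0},\quad |k|=n,
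\]
all coincide. This says that all the $\de_i$ are positive and $(\de_1\tGa_1,\dots,\de_r\tGa_r)$ is
balanced. If $|d|\to\infty$ and $d/|d|\to\de$, then $\mu/p_g\to\cf+D_0(\de)/\cU(F_\de)$ by
\eqref{Eq.Expansion}. This proves part 2.

\medskip
{\bf Step 3.} \emph{The second term.} Let $n\ge3$, and let $\de\in\Sigma$ be a zero of $D_0$. Since
$a_{N-1}-Nb$ has non-negative coefficients, $H_\de\le G_\de/N$ on $\R^r_{\ge0}$. So
\eqref{Eq.Equality}, \eqref{Eq.C} and Lemma \ref{Lem.C} give
\[
D_1(\de)\ge c'\,\cU(|u|^{n-1})\Big(\frac{N-1}{2N}\,\cf-C_{n-1,r}\Big)>0 .
\]
The open sets $\{\de\in\Sigma:\ tD_0(\de)+D_1(\de)>0\}$ therefore cover $\Sigma$, and they grow
with $t$. By compactness there is $\epsilon>0$ such that $tD_0+D_1\ge\epsilon$ on $\Sigma$ for all
large $t$. Taking $t=|d|$ and $\de=d/|d|$ we get, for $|d|$ large,
\[
(\mu-\cf p_g)/\pi\ge\epsilon|d|^{n-1}+O(|d|^{n-2})>0 .
\]

Finally, let $(n,r)=(2,1)$, so that $\cf=6$. Then $\mu-6p_g=a_2(d)-3b(d)+O(d)$. By
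\eqref{Eq.Projection}, $a_2(d)-3b(d)$ is a positive multiple of $d^2$, unless $\Ga_1$ is a triangle
$\{x\ge0,\ |x|=p\}$. In that case $\mu-6p_g=(p-1)^3-6\binom p3=p-1>0$. \qed

\section{Balanced tuples and the bound for hypersurfaces}\label{Sec.Complements}
\subsection{Proof of Proposition \ref{Prop.Faces}}
Put $P_i=\Ga_i^+$. We first show that for a balanced tuple the common value $c$ of the mixed
covolumes is $\Covol(P)$. Let $R=(P_1[n-1],P_2,\dots,P_r)$. Then $\langle P_i,P_j\rangle_R=c$ for
all $i,j$, so the differences $P_i-P_j$ lie in the kernel of the form \eqref{Eq.Teissier}.

For Newton polyhedra $A,B$ and $S=\Conv(A\cup B)$ we have $\langle A-S,B-S\rangle_R=0$. This
follows from \eqref{Eq.Support}, since $h_A(w)\ne h_S(w)$ implies $B^w=S^w$. By Pythagoras, if
$A-B$ is in the kernel, then so is $A-S$. Hence all the $P_i-P$ are in the kernel, and
\begin{equation}\label{Eq.Star}
\langle A,B\rangle_R=c\qquad\text{for all }A,B\in\{P,P_1,\dots,P_r\}.
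\end{equation}
This property passes to the list $R'$ obtained from $R$ by replacing one entry $P_i$ with $P$.
Indeed, \eqref{Eq.Star} gives $\langle P_i,P_i\rangle_{R'}=\langle P_i,P\rangle_{R'}=c$, so
Cauchy--Schwarz and monotonicity yield
\[
c\le\langle P,P\rangle_{R'}\le\langle A,B\rangle_{R'}\le\langle A,B\rangle_R=c .
\]
After replacing all the entries we find $c=\Covol(P)$.

Now we use \cite[Corollary 3.7]{BS}: the mixed volume of $N$ polytopes inside an $N$-dimensional
polytope equals the volume of the latter iff each of its proper faces $\tau$ meets more than
$\dim\tau$ of them. Apply this to $P_i\cap T\subseteq P\cap T$, via \eqref{Eq.Cut}. A face of
$P\cap T$ which is not a compact face of $P$ contains some $Me_j$, so it meets every $P_i\cap T$.
Thus $\Covol(P_1[k_1],\dots,P_r[k_r])=\Covol(P)$ iff
$\sum_{i:\,P_i\cap\tau\ne\varnothing}k_i>\dim\tau$ for all compact faces $\tau$ of $P$. This holds
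for all positive $k$ with $|k|=N$ iff each $\tau$ meets either all the $P_i$ or more than
$\dim\tau$ of them. \qed

\subsection{Proof of Theorem \ref{Thm.Hyp}}
Normalize as in \S\ref{Sec.Proof}. Put $P=\tGa_1^+$, $q=p/d$, $\al_w=n!\Vol(P^w)$,
$m_w=\min_jw_j$, $\one=(1,\dots,1)$ and $\Delta=\{x\ge0,\ |x|\ge1\}$. Then $P\subseteq q\Delta$. If
$P=q\Delta$, then $Y$ is smooth by non-degeneracy, $\mu=(p-1)^N$ and $p_g=\binom pN$, so equality
holds. Assume $P\ne q\Delta$. Then $\al_\one<q^n$, and $\al_w>0$ for some $w\ne\one$.

By \eqref{Eq.Projection}--\eqref{Eq.pg}, applied to $P$ and to $q\Delta$,
\[
\mu-(p-1)^N-N!\Big(p_g-\binom pN\Big)=\frac K2\,d^n+O(d^{n-1}),
\]
where $K=\sum_w\al_w\big((n-1)|w|-N\big)-N(n-2)q^n$. Monotonicity and \eqref{Eq.Support} give
\begin{equation}\label{Eq.q}
q^n\le N!\,\Covol(\Delta,P[n])=\sum_w\al_wm_w .
\end{equation}
As $Nm_w\le|w|$, we get $K\ge\sum\al_w(|w|-N)>0$. This settles the case when $Y$ has non-isolated
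singularities.

Otherwise $\mu(Y)=(-1)^{n-1}(\chi(Y')-\chi(Y))$, where $Y'$ is a smooth hypersurface of degree $p$.
A non-degenerate hypersurface in $(\C^*)^j$ has Euler characteristic $(-1)^{j-1}j!$ times the
volume of its Newton polytope \cite{Khovanskii}. Summing over the torus orbits of $\P^n$ gives
$\mu(Y)=(q^n-\al_\one)d^n+O(d^{n-1})$. So $Y$ is singular for large $d$, and it remains to show that
$K-2(q^n-\al_\one)>0$. By \eqref{Eq.q},
\[
K-2(q^n-\al_\one)\ge\sum_{w\ne\one}\al_w\big((n-1)(|w|-nm_w)-N\big).
\]
The face $P^\one$ meets every edge of the simplex $\{x\ge0,\ |x|=q\}$, since otherwise $Y$ would
have multiplicity at least $d\ge2$ along a coordinate line. So if two coordinates of $w\ne\one$
equal $m_w$, then $h_P(w)=qm_w$, whence $P^w\subseteq P^\one$ and $\al_w=0$. For all other
$w\ne\one$ we have $|w|-nm_w\ge m_w+n\ge N$. The last sum is therefore at least
$N(n-2)\sum_{w\ne\one}\al_w>0$. \qed

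\end{document}
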